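\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb{R}}

\title{A Covering Proof of the Riemannian Centerpoint Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Rusciano proved that an absolutely continuous probability measure on an
$n$-dimensional Hadamard manifold has a point at which no open halfspace
carries more than $\frac{n}{n+1}$ of the mass. We obtain such a point in three
short steps, by applying the Knaster--Kuratowski--Mazurkiewicz lemma in a single
coordinate chart. The argument needs no approximation and works for every Borel
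probability measure. We also give short proofs that the point lies in any convex
set carrying an absolutely continuous measure, and that the constant is sharp.
\end{abstract}

\section{Overview}

\subsection{Introduction}

Many optimization problems that are not convex in the usual sense become convex
along the geodesics of a Hadamard manifold. The complexity of first order
methods in this setting was taken up in \cite{ZS}, and a recent ellipsoid method
for locally symmetric spaces is given in \cite{HS}. To reach accuracy $\epsilon$
with a number of queries logarithmic in $\epsilon^{-1}$, it is natural to use
cutting planes. One then needs a query point at which every possible cut removes
a definite share of the remaining volume. In Euclidean space such points are
supplied by the theorem of Rado and Gr\"unbaum \cite{Rado,G}.

\begin{theorem}\label{thm:classic}
For every Borel probability measure on $\R^n$ there is a point $c$ such that
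each closed halfspace containing $c$ has mass at least $\frac{1}{n+1}$.
\end{theorem}

Rusciano \cite[Theorem 2]{R} extended this to Hadamard manifolds, and our
purpose is to give a simpler proof of his theorem. We state it in a slightly
stronger form, since \cite{R} assumes absolute continuity throughout. The terms
are defined in Section \ref{sec:defs}.

\begin{theorem}\label{thm:main}
Let $\mu$ be a Borel probability measure on a Hadamard manifold $M$ of dimension
$n\geq 1$.
\begin{enumerate}
\item[(i)] The measure $\mu$ has a $\frac{1}{n+1}$-centerpoint.
\item[(ii)] Suppose $\mu$ is concentrated on a convex set $S$, as it is when $S$
contains its support. If $\mu$ is absolutely continuous with respect to
$\vol_g$, or if $S$ is closed, then every $\frac{1}{n+1}$-centerpoint lies in
$S$.
\item[(iii)] For every $n$, the constant $\frac{1}{n+1}$ is the best possible,
even among uniform measures on compact convex sets.
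\end{enumerate}
\end{theorem}

The only earlier proof we know is the one in \cite{R}. It applies Theorem
\ref{thm:classic} in each tangent space and shows that the resulting sets of
approximate centerpoints vary continuously in Hausdorff distance. It then
selects a point from each set continuously, projects onto a ball, and applies
Brouwer's theorem. Three limiting arguments remove a slack parameter, an
assumption of connected support, and an assumption of compact support. The proof
below defines one family of sets and checks the three hypotheses of a standard
covering lemma. It constructs no map, approximates no measure, and does not use
Theorem \ref{thm:classic}.

The closest argument in a neighboring setting is due to Haslebacher, Lill,
Schnider and Weber \cite{HLSW}, who prove a centerpoint theorem for the
non-convex halfspaces of $\ell_p$ norms. They integrate the offending directions
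over a sphere, prove that the resulting map is continuous, and apply Brouwer's
theorem on a compact domain. Our counting step shares with theirs the
observation that offending directions cannot have zero as a convex combination.
The pairing of Carath\'eodory's theorem with a fixed point or covering argument
is older, and we take it from the theory of supermajority voting equilibria
\cite{Gr,Sch,AB}. Our contribution is the choice of sets in \eqref{eq:F}, which
makes this scheme apply directly on a Hadamard manifold, together with shorter
or more general treatments of (ii) and (iii).

Other relatives of Theorem \ref{thm:main} are Karasev's topological central
point theorem \cite{K} and the centerpoint theorems for horospherical depth
\cite{JCM} and for metric halfspaces \cite{LP}. The one in \cite{JCM} is deduced
by applying Rusciano's theorem to approximating measures.

\subsection{Definitions and Notation}\label{sec:defs}

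A Hadamard manifold $(M,g)$ is a complete, simply connected Riemannian manifold
of non-positive sectional curvature. We write $d$ for its distance, $\vol_g$ for
its volume measure, and $\langle\cdot,\cdot\rangle_x$ for the inner product on
$T_xM$. Each $\exp_x:T_xM\to M$ is a diffeomorphism, and its inverse $\log_x z$
is smooth in $(x,z)$. We will use the comparison law of cosines,
\begin{equation}\label{eq:cos}
d(y,z)^2\;\geq\; d(x,y)^2+d(x,z)^2-2\langle \log_x y,\log_x z\rangle_x .
\end{equation}
References for these facts are in Appendix \ref{app}. The next two definitions
agree with those of \cite{R}.

\begin{definition}
A set $S\subset M$ is \textbf{convex} if it contains the geodesic segment
between any two of its points. For $x\in M$ and $v\in T_xM$, the open
\textbf{halfspace} $H_x(v)$ is
\[
H_x(v):=\{z\in M \mid \langle \log_x z,v\rangle_x<0\}.
\]
In particular $H_x(0)$ is empty.
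\end{definition}

\begin{definition}
A point $c\in M$ is a $\beta$-\textbf{centerpoint} of $\mu$ if
$\mu(H_c(v))\leq 1-\beta$ for every $v\in T_cM$.
\end{definition}

Hyperbolic space illustrates these notions and shows that the constant is sharp.
In the Klein model, $\mathbb{H}^n$ is the open unit ball $B\subset\R^n$,
geodesics are chords, and the volume has density $(1-|z|^2)^{-(n+1)/2}$. Since
$\log_c z$ is a positive multiple of $z-c$, the halfspaces at $c$ are exactly
the sets $\{z\in B\mid z\cdot u<c\cdot u\}$ with $u\in\R^n$.

The example below, a truncated simplex whose volume gathers near the vertices,
is Rusciano's. We verify it without having to locate its best centerpoint.

\begin{proposition}\label{prop:sharp}
For each $\beta>\frac{1}{n+1}$, some compact convex subset of $\mathbb{H}^n$ has
positive volume and a uniform measure with no $\beta$-centerpoint.
\end{proposition}

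\begin{proof}
Let $T$ be a regular simplex with vertices $u_0,\dots,u_n$ on the unit sphere,
and put $P_i=\{z\mid z\cdot u_i\geq 0\}$. The $P_i$ cover $\R^n$ because
$\sum u_i=0$. Let $Q$ be the set of points of $T$ that lie in at least two of
the $P_i$. It is compact, and it contains no vertex because $u_i\cdot u_j<0$ for
$i\neq j$. Hence $Q\subset B$, and we can fix $\lambda>1$ with
$\lambda Q\subset B$.

For $0<r<1$, let $\mu_r$ be the normalized hyperbolic volume on the compact
convex set $S_r=\{z\in\lambda T\mid |z|\leq r\}$. The simplex $\lambda T$
contains a neighborhood of $u_0$, and the volume density is not integrable near
$u_0$. So $\vol_g(S_r)\to\infty$ as $r\to1$, whereas $\vol_g(\lambda Q)$ is
finite. The $n+1$ sets $(S_r\cap P_i)\setminus\lambda Q$ are disjoint, and by
symmetry they have equal mass. Therefore, for $r$ close to $1$ and all $i$,
\[
\mu_r(P_i)\leq\frac{1}{n+1}+\mu_r(\lambda Q)<\beta .
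\]
Any $c\in B$ lies in some $P_i$. The halfspace
$\{z\in B\mid z\cdot u_i<c\cdot u_i\}$ then contains $B\setminus P_i$, so its
mass exceeds $1-\beta$.
\end{proof}

\subsection{Overview and Conclusion}

The rest of the paper has three parts.
\begin{itemize}
\item Section \ref{sec:existence} gives the covering argument and completes the
proof of Theorem \ref{thm:main}.
\item Section \ref{sec:application} recalls the consequence for convex
optimization.
\item Appendix \ref{app} lists the Riemannian facts we use and proves the
separation lemma needed for part (ii).
\end{itemize}

In the existence proof, the curvature hypothesis serves only to make $\log_x$
globally smooth and to show that one set is bounded. The constant $n+1$ comes
from Carath\'eodory's theorem. Like the proof in \cite{R}, ours is topological
and gives no efficient way to compute a centerpoint.

\section{Existence of Centerpoints}\label{sec:existence}

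Theorem \ref{thm:classic} is usually derived from Helly's theorem. Although
Helly's theorem holds on Hadamard manifolds \cite{LTZ}, it does not apply to the
halfspaces $H_x(v)$, which need not be convex. We use instead Fan's form of the
Knaster--Kuratowski--Mazurkiewicz (KKM) lemma \cite[Lemma 1]{F}, in ordinary
Euclidean space.

\begin{theorem}[KKM--Fan]\label{thm:kkm}
Let $(F_y)_{y\in\R^n}$ be closed subsets of $\R^n$, at least one of them
compact. If $\conv Y\subset\bigcup_{y\in Y}F_y$ for every finite
$Y\subset\R^n$, then $\bigcap_{y\in\R^n}F_y\neq\emptyset$.
\end{theorem}

This is just the classical lemma \cite{KKM} combined with compactness. Pulling
$F_{y_0},\dots,F_{y_m}$ back to the standard simplex by
$\lambda\mapsto\sum\lambda_iy_i$ gives a KKM covering, so any finitely many of
the sets have a common point.

\begin{proposition}\label{prop:exist}
Every Borel probability measure $\mu$ on an $n$-dimensional Hadamard manifold
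has a $\frac{1}{n+1}$-centerpoint.
\end{proposition}

The idea is that the condition $\langle\log_x z,v\rangle_x<0$, however it
depends on $z$, is linear in $v$. We therefore name the directions at $x$ by the
differences $x-y$ in one fixed chart, and take all convex hulls in that chart.

\begin{proof}
Use normal coordinates at any one point to identify $M$, and with it every
tangent space $T_xM$, with $\R^n$. Then $d(0,x)=|x|$ and $\log_x0=-x$. For
$y\in\R^n$, regard $x-y$ as a tangent vector at $x$ and set
\begin{equation}\label{eq:F}
F_y:=\Big\{x\in\R^n \;\Big|\; \mu\big(H_x(x-y)\big)\leq \tfrac{n}{n+1}\Big\}.
\end{equation}
Every vector of $T_cM$ has the form $c-y$, so a point $c$ common to all the
$F_y$ is a $\frac{1}{n+1}$-centerpoint. We check the hypotheses of Theorem
\ref{thm:kkm}.

\medskip\noindent
\emph{Each $F_y$ is closed.} Let $x_k\in F_y$ converge to $x$. By continuity,
each point of $H_x(x-y)$ lies in $H_{x_k}(x_k-y)$ for all large $k$. Fatou's
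lemma gives $x\in F_y$.

\medskip\noindent
\emph{$F_0$ is bounded, hence compact.} Taking $y=0$ in \eqref{eq:cos} gives
$2\langle\log_x z,x\rangle_x\leq|z|^2-|x|^2$. So $H_x(x)$ contains the ball
$\{z\mid |z|<|x|\}$, whose mass exceeds $\frac{n}{n+1}$ once $|x|$ is large.

\medskip\noindent
\emph{The covering condition holds.} Let $x\in\conv Y$. By Carath\'eodory's
theorem, $x$ is a convex combination $\sum_{i=0}^n\lambda_iy_i$ of $n+1$ points
of $Y$, with repetitions allowed. For every $z\in M$,
\[
\sum_{i=0}^n\lambda_i\,\langle\log_x z,\;x-y_i\rangle_x=0 ,
\]
so $z$ lies in at most $n$ of the $n+1$ halfspaces $H_x(x-y_i)$. Their masses
therefore sum to at most $n$, and one of them is at most $\frac{n}{n+1}$. That
is, $x\in F_{y_i}$ for some $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Parts (i) and (iii) are Propositions \ref{prop:exist} and \ref{prop:sharp}. For
(ii), let $c\notin S$. If $S$ is closed, Lemma \ref{lem:sep} gives $v$ with
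$S\subset H_c(v)$. In general it gives $v\neq0$ with
$S\subset H_c(v)\cup\exp_c(v^\perp)$, and the hypersurface $\exp_c(v^\perp)$ has
mass zero when $\mu$ is absolutely continuous. In both cases $\mu(H_c(v))=1$, so
$c$ is not a $\frac{1}{n+1}$-centerpoint.
\end{proof}

\section{Upper Bound on Subgradient Calls}\label{sec:application}

For completeness we recall the application in \cite{R}, with the same argument.
A subgradient call to $f:S\to\R$ at $c\in S$ returns $f(c)$ and a vector $v$
such that $f(z)\geq f(c)+\langle\log_c z,v\rangle_c$ for all $z\in S$. Let
$\omega_n$ be the volume of the Euclidean unit ball.

\begin{corollary}
Let $S\subset M$ be convex with finite volume, and let $f:S\to\R$ be
$L$-Lipschitz and admit subgradient calls. Suppose $S$ contains the open ball of
radius $r$ about a minimizer $x_*$, where $0<r\leq\epsilon/L$. Then a point $c$
with $f(c)\leq f(x_*)+\epsilon$ can be found with at most
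$1+(n+1)\log\big(\vol_g(S)/(\omega_nr^n)\big)$ calls.
\end{corollary}

\begin{proof}
Let $A_0$ be the interior of $S$. At step $k$, query a
$\frac{1}{n+1}$-centerpoint $c_k$ of the uniform measure on $A_{k-1}$, which
lies in $S$ by Theorem \ref{thm:main}(ii). Given the answer $v_k$, put
$A_k=A_{k-1}\cap H_{c_k}(v_k)$. If $f(c_k)>f(x_*)+\epsilon$, then every $z$ in
the ball has $f(z)<f(c_k)$ and so lies in $H_{c_k}(v_k)$. If the first $k$
queries all fail in this way, then $A_k$ contains the ball, and
\[
\omega_nr^n\leq\vol_g(A_k)\leq e^{-k/(n+1)}\vol_g(S).
\]
This bounds $k$, and we return the best point queried.
\end{proof}

\appendix
\section{Riemannian Overview}\label{app}

We have used the following textbook facts about a Hadamard manifold $M$.
\begin{itemize}
\item Closed bounded sets are compact, each $\exp_x$ is a diffeomorphism, and
$t\mapsto\exp_x(t\log_x z)$, $0\le t\le 1$, is the unique geodesic segment from
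$x$ to $z$ \cite[Chapter 7]{dC}. The inverse function theorem, applied to
$(x,v)\mapsto(x,\exp_xv)$, shows that $\log_x z$ is smooth in $(x,z)$.
\item The gradient of $\frac12 d(p,\cdot)^2$ at $q$ is $-\log_q p$, by the first
variation formula \cite[Chapter 9]{dC}.
\item Inequality \eqref{eq:cos} holds for all $x,y,z\in M$
\cite[Chapter 12, Lemma 3.1]{dC}.
\item A ball of radius $r$ has volume at least $\omega_nr^n$
\cite[Theorem 3.101]{GHL}. This is needed only in Section
\ref{sec:application}.
\end{itemize}

Separation lemmas like the next one are standard (compare \cite{CG}), and the
closed case appears in \cite{R}. We give a full proof because the set $S$ in
Theorem \ref{thm:main} need not be closed. The last paragraph borrows the
composition of flows used in control theory \cite{Kr}.

\begin{lemma}\label{lem:sep}
Let $S\subset M$ be non-empty and convex, and let $c\notin S$. Then there is a
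nonzero $v\in T_cM$ with $\langle\log_c z,v\rangle_c\leq0$ for all $z\in S$. If
$S$ is closed, the inequality can be made strict.
\end{lemma}

\begin{proof}
The closure $\bar S$ is convex, since segments depend continuously on their
endpoints. Let $p\notin\bar S$, let $q$ be a point of $\bar S$ nearest to $p$,
and let $z\in S$. Moving from $q$ toward $z$ cannot decrease the distance to
$p$, so $\langle\log_qp,\log_qz\rangle_q\leq0$. Now \eqref{eq:cos} at $q$ gives
$d(p,z)>d(q,z)$, and then \eqref{eq:cos} at $p$ gives
$\langle\log_pq,\log_pz\rangle_p>0$. Thus $S\subset H_p(v_p)$, where $v_p$ is
the unit vector in the direction $-\log_pq$. Taking $p=c$ settles the closed
case. More generally, if $c$ is not interior to $\bar S$, let $p\to c$ from
outside $\bar S$ and take for $v$ a subsequential limit of the $v_p$.

Suppose finally that $c$ is interior to $\bar S$. It suffices to show that
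$\log_cS$ does not span $T_cM$, for then we may take $v$ orthogonal to it.
Assume instead that $\log_cz_1,\dots,\log_cz_n$ is a basis, with $z_i\in S$. The
flow $h_i^t(x)=\exp_{z_i}(e^{-t}\log_{z_i}x)$ has velocity $\log_xz_i$ at $x$.
For $t\geq0$ it moves points along segments toward $z_i$, so it maps $S$ into
$S$. The map
\[
\Phi(t_1,\dots,t_n)=h_1^{-t_1}\circ\dots\circ h_n^{-t_n}(c)
\]
has value $c$ and partial derivatives $-\log_cz_i$ at the origin. By the inverse
function theorem, for small $\delta>0$ it maps $(0,\delta)^n$ onto a non-empty
open subset of $\bar S$. Hence $\Phi(t)\in S$ for some $t\in(0,\delta)^n$. But
then $c=h_n^{t_n}\circ\dots\circ h_1^{t_1}(\Phi(t))\in S$, a contradiction.
\end{proof}

\end{document}
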